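\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calc}{\mathcal{C}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cro}{cr}

\title{Quadratic Invariants of Planar Ising Models and Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary distributions of the Ising model on a graph in a disk form a subvariety of the spinor variety. We show that it is an intersection of rank varieties, that each of these is defined by quadrics, and that quadratic generation persists when they are intersected.

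As applications we obtain (a) generation in degree at most two for the ideal of every planar Ising model with hidden interior spins, (b) a proof of the conjecture of Cummings, Hollering, and Manon that the invariants of the Cavender--Farris--Neyman model on a level-1 phylogenetic network are generated by quadrics, and (c) the failure of normality for sunlet networks with at least six leaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph drawn in a disk, with $n$ of its vertices on the boundary circle and labeled $1,\dots,n$ in cyclic order. Give each edge $e$ a weight $\theta_e$, and for a set $F$ of edges let $\partial F$ be the set of vertices of odd degree in $F$. The \emph{Ising variety} $X_G\subseteq\pp^{2^{n-1}-1}$ is the Zariski closure over $\cc$ of the image of the parametrization
\begin{equation}\label{eq:ising}
q_S=\sum_{F:\ \partial F=S}\ \prod_{e\in F}\theta_e,\qquad S\subseteq[n],\ |S|\text{ even}.
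\end{equation}
Up to a common factor, the $q_S$ are the Fourier coordinates of the distribution of the boundary spins in the zero-field Ising model with hidden interior spins. They are Pfaffians in the two-point correlations~\cite{GBK}, so $X_G$ lies in the spinor variety. Galashin and Pylyavskyy~\cite{GP} identified the ferromagnetic part of $X_G$ with a cell in the totally nonnegative orthogonal Grassmannian. Our subject is the prime ideal of $X_G$, and the ideals of the phylogenetic models that arise from Ising varieties by degeneration.

In Section~\ref{sec:rank} we attach rank conditions to cuts of the disk and show that a single condition defines an ideal generated in degree at most two (Proposition~\ref{prop:single}). The main technical result, in Section~\ref{sec:persist}, is that this property survives arbitrary intersections (Theorem~\ref{thm:persist}). Section~\ref{sec:matchings} determines the irreducible components of the corresponding strata (Proposition~\ref{prop:classes}), and Sections~\ref{sec:ising} and~\ref{sec:phylo} contain the applications.

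The model for our approach is the theorem of Knutson, Lam, and Speyer~\cite{KLS} that positroid varieties are cut out by linear forms. As in Ramanathan's work on Schubert varieties~\cite{Ram}, their proof uses Frobenius splitting along an anticanonical divisor. On the spinor variety the natural divisor is too large for this: it exceeds the anticanonical class by twice the hyperplane class. It is still log canonical, however. The vanishing theorem of Ambro and Fujino~\cite{Amb1,Fuj} then controls all degrees greater than two, and these are the only degrees that matter for quadratic generation.

We first describe the two applications.

\subsection{Phylogenetic networks}

The Cavender--Farris--Neyman (CFN) model is the symmetric two-state model of evolution. On a binary tree its ideal of invariants is toric and generated by quadrics~\cite{SS}. On a phylogenetic network the model is a mixture, with shared parameters, of the trees obtained by deleting one incoming edge at each reticulation vertex~\cite{GL}, and it is in general not toric. A binary network is \emph{level-1} if its cycles are disjoint. The building block is the \emph{$n$-sunlet}, an $n$-cycle with one leaf attached to each vertex and with one reticulation vertex.

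Cummings, Hollering, and Manon~\cite{CHM} reduced level-1 networks to sunlets by means of the toric fiber product~\cite{Sul}. They determined the quadratic invariants of sunlets and conjectured that these generate the ideal. Later Cummings, Gross, Hollering, Martin, and Nometa~\cite{CGHMN} found a Gr\"obner basis on one affine chart. The homogeneous ideal can be recovered from it by saturation, but this gives no degree bound. We prove the conjecture.

\begin{thm}\label{thm:phylo}
The ideal of invariants of the CFN model on any sunlet, and on any binary level-1 phylogenetic network, is generated by quadrics.
\end{thm}

In particular, the quadrics found in~\cite{CHM} generate the sunlet ideal for every $n$. The varieties of the $4$-sunlet and the $5$-sunlet were shown in~\cite{CHM} to be normal. This stops at $n=6$ (Proposition~\ref{prop:nonnormal}).

\subsection{Planar Ising models}

Theorem~\ref{thm:phylo} is deduced from a result with no restriction on the number of cycles or hidden vertices.

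\begin{thm}\label{thm:ising}
For every graph $G$ in a disk, the ideal of $X_G$ is generated by linear forms and quadrics.
\end{thm}

This was known in the toric cases of trees observed at their leaves~\cite{SS} and of graphs without interior vertices, where $X_G$ is the cut variety of an outerplanar graph~\cite{Eng}.

\begin{ex}
Suppose that $n=6$ and that deleting two edges separates $1,2,3$ from $4,5,6$. Then the matrix $(q_{ij})_{i\le3<j}$ has rank at most two on $X_G$. Its determinant is a cubic, but on the spinor variety it equals $\pm q_\emptyset$ times the quadric
\[
q_\emptyset q_{123456}-q_{12}q_{3456}+q_{13}q_{2456}-q_{23}q_{1456}.
\]
\end{ex}

Our proofs do not produce Gr\"obner bases of the homogeneous ideals, and they leave the following open.

\begin{ques}
Are the coordinate rings in Theorems~\ref{thm:phylo} and~\ref{thm:ising} Koszul?
\end{ques}

\section{Rank conditions on the spinor variety}\label{sec:rank}

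Let $n\ge2$, and let $V=\cc^{2n}$ carry the quadratic form $\sum_c(-1)^{c-1}x_c^2$. We also use coordinates $y_i,z_i$, defined by $x_{2i-1}=z_i+y_i$ and $x_{2i}=z_i-y_i$. The maximal isotropic subspaces of $V$ form two families, which are exchanged by changing the sign of one coordinate $x_c$. The \emph{spinor variety} $\Sp$ is the family containing the subspaces $\{z=\Omega y\}$ with $\Omega$ skew-symmetric. It is embedded in $\pp^{2^{n-1}-1}$ by $q_S/q_\emptyset=\Pf\Omega_S$.

We use the following standard facts; see~\cite{BK,Man}. The variety $\Sp$ is smooth, and its Picard group is generated by the hyperplane class $H$. Its canonical class is $-(2n-2)H$, and Pl\"ucker coordinates restrict to sections of $2H$. The ring $R=\bigoplus_d H^0(\Sp,dH)$ is a unique factorization domain and is the quotient of $\cc[q]$ by an ideal generated by quadrics. Finally, the charts $U_S=\Sp\cap\{q_S\ne0\}$ cover $\Sp$, and changing the signs of the $x_{2i}$ with $i\in S$ maps $U_\emptyset$ onto $U_S$.

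\subsection{Rank varieties}

An \emph{interval} is a nonempty set of cyclically consecutive elements of $[2n]$, and $[a,b]=\{a,a+1,\dots,b\}$. For an interval $A$ let $V_A$ be the coordinate subspace on $A$. For a maximal isotropic subspace $\Lambda$ put
\[
\Lambda_A=\Lambda\cap V_A,\qquad r_\Lambda(A)=|A|-2\dim\Lambda_A .
\]
The projection of $\Lambda$ to $V_A$ has kernel $\Lambda_{A^c}$, and its image is the orthogonal complement of $\Lambda_A$ in $V_A$. Hence $r_\Lambda(A)=r_\Lambda(A^c)$.

\begin{defn}
A \emph{rank variety} is an irreducible component of a locus of the form $\{\Lambda\in\Sp: r_\Lambda(A)\le k\}$, where $A$ is a proper interval.
\end{defn}

After passing to the complement if necessary, such a locus is $\{\dim\Lambda_A\ge\delta\}$ with $|A|\le n$ and $0\le 2\delta\le|A|$. If $2\delta<|A|$ it is irreducible, because it is the image of a bundle of spinor varieties over the irreducible variety of isotropic $\delta$-spaces in $V_A$. If $2\delta=|A|$ it has two disjoint components, distinguished by the family of $\Lambda_A$ in $V_A$.

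On $U_\emptyset$ these conditions are determinantal. Let $M$ be the symmetric matrix with $M_{ii}=1$ and $M_{ij}=\Omega_{ij}$ for $i<j$. For a proper interval $A$, let $I$ be the set of $i$ such that $\{2i-1,2i\}$ meets $A$, and let $J$ be the corresponding set for $A^c$.

\begin{lemma}\label{lem:minors}
On $U_\emptyset$ we have $\dim\Lambda_A=|I|-\rank M_{J,I}$. If $|A|=n$, then the determinant of the map $\Lambda\to V/V_A$, in the coordinates $y$ on $\Lambda$, is a nonzero constant times $\det M_{J,I}$.
\end{lemma}

\begin{proof}
For $i\in I$ pick $a_i\in\{2i-1,2i\}\cap A$, and for $j\in J$ pick $c_j\in\{2j-1,2j\}\setminus A$. The forms $y_j$ for $j\notin I$ and $x_{c_j}$ for $j\in J$ are a basis of the dual of $V/V_A$. On $\Lambda$, modulo the forms of the first kind,
\[
x_{c_j}=\sum_{i\in I}\sgn(a_i-c_j)\,M_{ji}\,y_i .
\]
Since $A$ is an interval, the sign depends only on $i$ or only on $j$. Both claims follow.
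\end{proof}

\subsection{The ideal of a rank variety}

\begin{prop}\label{prop:single}
The ideal in $R$ of a rank variety is generated in degree at most two.
\end{prop}

The proof is the usual argument with an open Borel orbit on a spherical variety.

\begin{proof}
Let $W\ne\Sp$ be a rank variety for $A$, where $2\le a=|A|\le n$. It is stable under the connected group $K=\SO(V_A)\times\SO(V_{A^c})$. We first describe an open orbit of a Borel subgroup.

Write $V_{A^c}=F^+\oplus V'\oplus F^-$, where $F^\pm$ are opposite isotropic subspaces of dimension $n-a$ and $V'=(F^+\oplus F^-)^\perp$ has dimension $a$. Choose a map $g_0\colon V_A\to V'$ that negates the form and is such that $\Lambda_0=F^-\oplus\operatorname{graph}(g_0)$ lies in $\Sp$. Choose complete self-orthogonal flags $E_\bullet$ in $V_A$ and $E'_\bullet$ in $V'$ with $E'_\bullet$ opposite to $g_0E_\bullet$. The stabilizer in $K$ of $E_\bullet$, of a complete flag in $F^+$, and of $F^+\oplus E'_\bullet$ is a Borel subgroup $\mathbf B$. It preserves the $n$-dimensional spaces
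\[
L_j=E_{a-j}\oplus E'_j\oplus F^+,\qquad 0\le j\le a .
\]

We claim that the set $\mathcal U$ of all $\Lambda\in\Sp$ transverse to every $L_j$ is the $\mathbf B$-orbit of $\Lambda_0$. Clearly $\Lambda_0\in\mathcal U$. Let $\Lambda\in\mathcal U$. Transversality to $L_0=V_A\oplus F^+$ gives $\Lambda_A=0$, so $\dim\Lambda_{A^c}=n-a$. It also shows that $F^+$ meets the orthogonal complement of $\Lambda_{A^c}$ trivially. An element of the unipotent radical of the stabilizer of $F^+$ therefore moves $\Lambda_{A^c}$ to $F^-$. After this move $\Lambda=F^-\oplus\operatorname{graph}(g)$ with $g\in g_0\SO(V_A)$, and the remaining conditions say that $gE_\bullet$ is opposite to $E'_\bullet$. By the Bruhat decomposition these $g$ form a single orbit of the Borel subgroups of $\SO(V_A)$ and $\SO(V')$. This proves the claim.

The complement of $\mathcal U$ is the zero set of a product of nonzero Pl\"ucker sections, each of which lies in $R_2$. Let $f$ be a homogeneous highest weight vector in $I(W)$ for the spin cover of $K$. It has no zeros on $\mathcal U$, so each prime factor of $f$ in $R$ divides one of these quadrics. Since $I(W)$ is prime, it contains one of the factors. Thus the $K$-stable ideal generated by $I(W)_{\le2}$ contains all highest weight vectors of $I(W)$, and hence equals $I(W)$.
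\end{proof}

\section{Persistence of quadratic generation}\label{sec:persist}

A variety is \emph{seminormal} if every finite bijective morphism to it from a reduced scheme is an isomorphism.

\begin{thm}\label{thm:persist}
Let $W$ be a nonempty intersection of rank varieties, with its reduced structure. Then:
\begin{enumerate}
\item the ideal of $W$ in $\cc[q]$ is generated in degree at most two;
\item $W$ is seminormal;
\item the restriction $\cc[q]_d\to H^0(W,\calo(d))$ is surjective for $d\ge3$.
\end{enumerate}
\end{thm}

Let $\Delta$ be an effective divisor on a smooth variety. The pair is \emph{log canonical} if every prime divisor over the variety has discrepancy at least $-1$. The images of the divisors with discrepancy $-1$ are the \emph{log canonical centers}. We need the following results of Ambro and Fujino; see \cite{Amb1}, \cite{Amb2}, and \cite[Sections~8 and~9]{Fuj}.

\begin{thm}\label{thm:AF}
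Let $(P,\Delta)$ be a projective log canonical pair. An intersection of log canonical centers is a union of log canonical centers. Every union $C$ of such centers, with its reduced structure, is seminormal and satisfies $H^1(P,\cali_C\otimes\calo(L))=0$ for every Cartier divisor $L$ such that $L-(K_P+\Delta)$ is ample.
\end{thm}

\subsection{A log canonical divisor}

A \emph{window} is an interval $B$ with $|B|=n$. Let $\Delta_B$ be the zero divisor on $\Sp$ of the Pl\"ucker coordinate $\det(\Lambda\to V/V_B)$. It is invariant under even sign changes. Lemma~\ref{lem:minors} and the symmetry of $M$ give $\Delta_B=\Delta_{B^c}$ on $U_\emptyset$, and hence everywhere. Let $\Delta$ be the sum of the $\Delta_B$ over the $n$ pairs of complementary windows. Then
\begin{equation}\label{eq:class}
K_\Sp+\Delta\sim2H .
\end{equation}

Certifying a divisor by a squarefree leading term, as we do next, is an idea of Knutson~\cite{Knu}.

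\begin{lemma}\label{lem:lc}
The pair $(\Sp,\Delta)$ is log canonical.
\end{lemma}

\begin{proof}
By the sign symmetry it suffices to work on $U_\emptyset$. There $\Delta$ is defined by the product $f$ of the $n$ minors $\det M_{J,I}$ of the windows. We first regard $f$ as a polynomial on the space of all symmetric matrices, with variable diagonal.

Place the indices at the vertices $P_1,\dots,P_n$ of a regular $n$-gon, and give $M_{ij}$ the weight $|P_i-P_j|$. The pairs of complementary windows correspond to the $n$ reflections $s$ of the polygon, with $I$ and $J=s(I)$ the vertices in the two closed half-planes of $s$. Let $h_i$ be the distance from $P_i$ to the axis. For $i,k\in I$ we have $|P_i-P_{s(k)}|\ge h_i+h_k$, with equality only if $i=k$. So $\prod_{i\in I}M_{i,s(i)}$ is the unique term of least weight in $\det M_{J,I}$. For each $i\le j$ exactly one reflection maps $i$ to $j$. The unique term of least weight in $f$ is therefore $\pm\prod_{i\le j}M_{ij}$.

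After approximating the weights by rational numbers, we see that a one-parameter torus degenerates $f$ to a squarefree monomial. By semicontinuity of the log canonical threshold~\cite[Section~8]{Kol}, the divisor of $f$ is log canonical near the origin. Since $f$ is homogeneous, it is log canonical everywhere.

Finally, the map $(t,M)\mapsto(t_it_jM_{ij})$ from $(\cc^*)^n\times U_\emptyset$ to the symmetric matrices is \'etale, and it pulls $f$ back to a monomial in $t$ times $f(M)$. Hence $(U_\emptyset,\Delta)$ is log canonical.
\end{proof}

\begin{lemma}\label{lem:centers}
Every rank variety $W\ne\Sp$ is a log canonical center of $(\Sp,\Delta)$.
\end{lemma}

\begin{proof}
Let $W$ be a component of $\{\dim\Lambda_A\ge\delta\}$, where $2\le2\delta\le a=|A|\le n$. This is a degeneracy locus of the bundle map $\Lambda\to V/V_A$, whose source and target have ranks $n$ and $2n-a$. Thus $\operatorname{codim}W\le\delta(n-a+\delta)$.

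If $B$ is a window with $|A\setminus B|=k<\delta$, then $\dim\Lambda_B\ge\delta-k$ on $W$. So $\Delta_B$ has multiplicity at least $\delta-k$ along $W$. There are $n-a+1$ such windows with $k=0$, and two for each $k=1,\dots,\delta-1$. Their starting points are $n-a+2\delta-1<n$ consecutive positions, so no two of them are complementary. It follows that
\[
\operatorname{mult}_W\Delta\ \ge\ \delta(n-a+1)+\delta(\delta-1)\ =\ \delta(n-a+\delta)\ \ge\ \operatorname{codim}W .
\]
The divisor obtained by blowing up the generic point of $W$ has discrepancy $\operatorname{codim}W-1-\operatorname{mult}_W\Delta\le-1$. By Lemma~\ref{lem:lc} the discrepancy equals $-1$.
\end{proof}

\subsection{Intersections of rank varieties}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
The case $W=\Sp$ is clear. Otherwise $W$ is a union of log canonical centers, by Lemma~\ref{lem:centers} and Theorem~\ref{thm:AF}. This gives (2). By~\eqref{eq:class}, every union $C$ of centers satisfies
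\begin{equation}\label{eq:vanish}
H^1(\Sp,\cali_C(d))=0\qquad\text{for }d\ge3,
\end{equation}
which gives (3).

For (1), let $C_1$ and $C_2$ be unions of centers. The scheme obtained by gluing $C_1$ and $C_2$ along their reduced intersection maps finitely and bijectively to $C_1\cup C_2$. Since $C_1\cup C_2$ is seminormal, this map is an isomorphism, so the scheme $C_1\cap C_2$ is reduced. We get an exact sequence of ideal sheaves of reduced subschemes
\[
0\to\cali_{C_1\cup C_2}\to\cali_{C_1}\oplus\cali_{C_2}\to\cali_{C_1\cap C_2}\to0 .
\]
By~\eqref{eq:vanish}, we have $I(C_1\cap C_2)_d=I(C_1)_d+I(C_2)_d$ in $R$ for $d\ge3$. If $W=W_1\cap\dots\cap W_m$ with rank varieties $W_k$, induction yields $I(W)_d=\sum_kI(W_k)_d$ for $d\ge3$. By Proposition~\ref{prop:single}, the ideal of $W$ in $R$ is generated in degree at most two. The ideal of $\Sp$ is generated by quadrics, so (1) follows.
\end{proof}

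\section{Matchings and irreducible components}\label{sec:matchings}

To use Theorem~\ref{thm:persist} for a parametrized variety, we must rule out extra components of the intersection. In this section $n\ge1$, the form on $V$ is any nondegenerate diagonal form $\sum_c\kappa_cx_c^2$, and $\Lambda$ ranges over both families.

\subsection{The matching of an isotropic subspace}

The following is the decorated permutation of Postnikov~\cite{Pos}. For $a\in[2n]$, the coordinate $x_a$ does not vanish on $\Lambda$. Otherwise $\Lambda=\Lambda^\perp$ would contain the $a$th unit vector, which is not isotropic. Let $[a,\tau(a)]$ be the shortest interval starting at $a$ that supports a vector $w_a\in\Lambda$ with nonzero $a$th coordinate. Then $\tau(a)\ne a$, and $w_a$ is nonzero at $\tau(a)$.

\begin{lemma}\label{lem:matching}
The map $\tau$ is an involution, that is, a perfect matching of $[2n]$. For a proper interval $A$, the number $r_\Lambda(A)$ equals the number $r_\tau(A)$ of arcs of $\tau$ with exactly one end in $A$.
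\end{lemma}

\begin{proof}
Successively eliminating the first nonzero coordinate shows that $\Lambda_{[a,b]}$ has a basis consisting of those $w_c$ for which the path from $c$ to $\tau(c)$ is part of the path from $a$ to $b$. The map $\tau$ is injective. Indeed, if two of the paths had the same end, subtracting a multiple of the shorter vector would shorten the support of the longer one.

Let $\ell(a)\in[2n-1]$ be the length of the path from $a$ to $\tau(a)$. If $\ell(a)+\ell(\tau(a))<2n$, then the supports of $w_a$ and $w_{\tau(a)}$ meet only in $\tau(a)$, contradicting orthogonality. On the other hand, each of the $2n$ gaps between consecutive positions is avoided by exactly $\dim\Lambda=n$ of the paths. So $\sum_a\ell(a)=2n^2$. This forces $\ell(a)+\ell(\tau(a))=2n$ for all $a$, which means that $\tau$ is an involution. The basis above now shows that $\dim\Lambda_A$ is the number of arcs inside $A$.
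\end{proof}

Let $\Sigma_\tau$ be the locally closed set of all $\Lambda$ with matching $\tau$, and let $\cro(\tau)$ be the number of crossings of $\tau$. An interval, possibly all of $[2n]$, is \emph{closed} if it is a union of arcs. If $A$ is closed and $\Lambda\in\Sigma_\tau$, then $\Lambda_A$ is maximal isotropic in $V_A$.

\begin{defn}
Two points of $\Sigma_\tau$ belong to the same \emph{class} if, for every closed interval $A$, their subspaces $\Lambda_A$ lie in the same family.
\end{defn}

Classes are open and closed in $\Sigma_\tau$.

\begin{prop}\label{prop:classes}
Every class of $\Sigma_\tau$ is irreducible of dimension at most $\cro(\tau)$. The group of sign changes of the coordinates permutes the classes transitively.
\end{prop}

\subsection{Removing a crossing}

We prove Proposition~\ref{prop:classes} by the familiar device of removing one crossing at a time. Over $\cc$ there is an obstruction that does not occur for totally nonnegative points, and we deal with it first.

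Suppose that the arcs $\{a,i+1\}$ and $\{i,b\}$ of $\tau$ cross, so that $a,i,i+1,b$ are in cyclic order. Let $P=V_{\{i,i+1\}}$, and write $\bar v$ for the projection of $v$ to $P$. For $\Lambda\in\Sigma_\tau$ put $w=w_a$ and $w'=w_i$. Their supports lie in $[a,i+1]$ and $[i,b]$, so $\bar w$ and $\bar w'$ are nonzero and orthogonal. The basis in the proof of Lemma~\ref{lem:matching} shows that $\bar w$ spans the projection of $\Lambda_{[a,i+1]}$ to $P$. Call $\Lambda$ \emph{good} if $\bar w$ is not isotropic.

\begin{lemma}\label{lem:good}
The good points are dense in $\Sigma_\tau$.
\end{lemma}

\begin{proof}
Tangent vectors at $\Lambda$ to the variety of maximal isotropic subspaces are skew forms on $\Lambda$. A curve $\Lambda(s)$ corresponds to the form $(v,v')\mapsto\langle\dot v,v'\rangle$, where $v(s)\in\Lambda(s)$ extends $v$. For $\xi\in\Lambda$ define
\[
\beta_\xi(v,v')=\sum_{c,d}\sgn(d-c)\,\alpha_c\,\alpha'_d,
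\qquad \alpha_c=\kappa_c\xi_cv_c,\quad\alpha'_d=\kappa_d\xi_dv'_d .
\]
For $v,v'\in\Lambda$ we have $\sum\alpha_c=\sum\alpha'_d=0$. Hence, for any initial segment of $[2n]$, the terms in which exactly one of $c,d$ lies in the segment sum to zero. This has two consequences. First, the restriction of $\beta_\xi$ to $\Lambda$ does not depend on where the cyclic order is cut open. Second, for each proper interval $A$, it is the restriction of a skew form on $V$ for which $V_A$ and $V_{A^c}$ are orthogonal. Thus $\beta_\xi$ is tangent to the orbit of $\SO(V_A)\times\SO(V_{A^c})$ through $\Lambda$.

Extend $\xi$ to a local holomorphic section of the tautological bundle. The resulting vector field is everywhere tangent to the orbits of all these groups. It therefore preserves the radical ideal of each locus $\{r_\Lambda(A)\le k\}$, and its local flow preserves $\Sigma_\tau$.

Now let $\Lambda\in\Sigma_\tau$ not be good. Then $\bar w'=k\bar w$ with $k\ne0$, because an isotropic line in $P$ is its own orthogonal complement. As $\tau(i)\ne i+1$, we have $\bar w\notin\Lambda=\Lambda^\perp$. So we can choose $\xi\in\Lambda$ with $\langle\xi,\bar w\rangle\ne0$. Cutting the cyclic order open just before $a$, we find
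\[
\beta_\xi(w,w')=-\alpha_i\alpha'_i-\alpha_{i+1}\alpha'_{i+1}-2\alpha_{i+1}\alpha'_i=-k\,\langle\xi,\bar w\rangle^2\ne0 .
\]
Let $\Lambda(s)\in\Sigma_\tau$ be the integral curve through $\Lambda$. The spaces $\Lambda(s)_{[a,i+1]}$ have constant dimension, so $w$ extends to a holomorphic section $w(s)$ of them. If $\bar w(s)$ were isotropic for all small $s$, it would stay on the line $\cc\bar w$. Then $\beta_\xi(w,w')=\langle\dot{\bar w},\bar w'\rangle=0$, a contradiction. Hence $\Lambda(s)$ is good for all small $s\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
We use induction on $n$ and then on $\cro(\tau)$. For $n=1$ there are two points, exchanged by a sign change.

Suppose that $\tau$ has a proper closed interval $A$. Then $\Lambda\mapsto(\Lambda_A,\Lambda_{A^c})$ identifies $\Sigma_\tau$ with the product of the strata of $\tau|_A$ and $\tau|_{A^c}$. For a proper closed interval of $\tau|_A$, either it or its complement in $A$ is an interval of $[2n]$, and likewise for $A^c$. So each class lies in a product of classes. These products are irreducible by induction, so they are the classes, and the claims follow.

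Now let $n\ge2$ and suppose that there is no proper closed interval. The classes are the intersections of $\Sigma_\tau$ with the two families, and one sign change exchanges them. Let $[i,b]$ be a shortest interval whose ends are matched. Then $b\ne i+1$, and the partner $a$ of $i+1$ lies outside $[i,b]$, so we are in the situation of Lemma~\ref{lem:good}. Let $\tau'$ be obtained from $\tau$ by replacing these two arcs with $\{a,i\}$ and $\{i+1,b\}$. Then $\cro(\tau')=\cro(\tau)-1$ and $r_{\tau'}\le r_\tau$.

The torus $T=\SO(P)$ does not change $r_\Lambda(A)$ when $A$ contains both or neither of $i$ and $i+1$. These numbers determine the matching up to exchanging $i$ and $i+1$. So $T$ preserves $\Sigma_\tau\cup\Sigma_{\tau'}$, a set in which $\Sigma_\tau$ is open. If $\Lambda\in\Sigma_\tau$ is good, some $t\in T$ moves $\bar w$ to the $i$th coordinate axis. Then $tw$ is supported on $[a,i]$, and so $t\Lambda\in\Sigma_{\tau'}$.

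Every proper closed interval of $\tau'$ separates $i$ from $i+1$, since otherwise it would be closed for $\tau$. At most one of them ends in $i$, because the difference of two would be a closed interval containing neither $i$ nor $i+1$. So $\Sigma_{\tau'}$ has at most two classes in each family, and if there are two, then $-1\in T$ exchanges them. Consequently all good points of a class $\calc$ of $\Sigma_\tau$ lie in $T\calc'$ for a single class $\calc'$ of $\Sigma_{\tau'}$. By induction $T\calc'$ is irreducible of dimension at most $\cro(\tau)$. Its open subset $T\calc'\cap\Sigma_\tau$ lies in $\calc$, and is dense there by Lemma~\ref{lem:good}.
\end{proof}

\section{Application: planar Ising models}\label{sec:ising}

The strands of the medial graph of $G$ join $2n$ points on the circle, two next to each boundary vertex. They define a matching, the \emph{medial pairing}. The graph is \emph{reduced} if no strand is closed or crosses itself, and no two strands cross twice. By~\cite{GBK}, the point~\eqref{eq:ising} is the point of $U_\emptyset$ with $M_{ij}=q_{ij}/q_\emptyset$, provided $q_\emptyset\neq0$. Up to a fixed change of coordinate signs, the corresponding subspace is the one used in~\cite{GP}.

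\begin{thm}[{\cite[Theorem~2.3 and Sections~5--6]{GP}, \cite[Theorem~4.16]{Lam}}]\label{thm:GP}
For each matching $\tau$ there is a semialgebraic set $\Pi_\tau$ of real points of $\Sigma_\tau\cap\Sp$, homeomorphic to $\mathbb R^{\cro(\tau)}$, with the following properties.
\begin{enumerate}
\item If $G$ is reduced with medial pairing $\tau$, then $\Pi_\tau$ is the image under~\eqref{eq:ising} of the weights with $0<\theta_e<1$.
\item If $r_\sigma\le r_\tau$, then $\Pi_\sigma$ lies in the closure of $\Pi_\tau$.
\end{enumerate}
\end{thm}

In~\cite{GP} the closure relation is stated in terms of the uncrossing order. Lam's theorem identifies this order with an affine Bruhat order, that is, with the comparison of rank functions.

\begin{thm}\label{thm:intersection}
For every graph $G$ in a disk, $X_G$ is an intersection of rank varieties.
\end{thm}

\begin{proof}
Components of $G$ without boundary vertices can be deleted. The graph can then be made reduced by deleting loops and interior leaves, by series and parallel reductions, and by star--triangle moves~\cite{CGV,CIM}. None of these changes $X_G$. The deletions remove a constant factor. In the other moves, both sides contribute a factor that depends on two or three spins and is invariant under flipping all of them. Up to scalars, each side parametrizes a dense subset of the space of such functions. So assume that $G$ is reduced, with medial pairing $\tau$.

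Each $\Pi_\sigma$ is connected, so it lies in one class of $\Sigma_\sigma$. It is Zariski dense in this class, by Proposition~\ref{prop:classes} and a comparison of dimensions. In particular $X_G=\overline\calc$ for a class $\calc$ of $\Sigma_\tau$. For each proper interval $A$, let $W_A$ be the component of $\{\Lambda\in\Sp:r_\Lambda(A)\le r_\tau(A)\}$ that contains $X_G$.

Let $\Lambda\in\bigcap_AW_A$ have matching $\sigma$. Then $r_\sigma\le r_\tau$. By Proposition~\ref{prop:classes} and Theorem~\ref{thm:GP}, there is a sign change $\varepsilon$ such that, for Zariski closures,
\[
\Lambda\in\varepsilon\overline{\Pi_\sigma}\subseteq\varepsilon\overline{\Pi_\tau}=\overline{\varepsilon\calc}.
\]
For each closed interval $A$ of $\tau$, the family of $\Lambda_A$ is therefore the one prescribed by $\varepsilon\calc$. It is also the one prescribed by $\calc$, since $\Lambda$ lies in $\Sp$ and in every $W_A$. Hence $\varepsilon\calc=\calc$ and $\Lambda\in X_G$.
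\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
The case $n=1$ is trivial. For $n\ge2$ combine Theorems~\ref{thm:intersection} and~\ref{thm:persist}.
\end{proof}

\section{Application: phylogenetic networks}\label{sec:phylo}

The phylogenetic variety of a sunlet is not in general an Ising variety. We compare it with two Ising varieties that share its parametrization.

\subsection{Three varieties of a sunlet}

Let $n\geq3$. The $n$-sunlet has cycle vertices $c_1,\dots,c_n$, cycle edges $e_i=c_ic_{i+1}$, and an edge $f_i$ from $c_i$ to leaf $i$. The reticulation edges are $e_1$ and $e_n$. For each even set $S$ there are exactly two edge sets $F$ with $\partial F=S$. Put
\begin{equation}\label{eq:general}
q_S=\sum_{\partial F=S}\kappa_F\prod_{e\in F\setminus\{f_1,e_1,e_n\}}\theta_e ,
\end{equation}
where $\kappa_F$ is $\nu$, $\nu'$, $\mu$, or $\lambda$ according as $F\cap\{e_1,e_n\}$ is $\emptyset$, $\{e_1,e_n\}$, $\{e_n\}$, or $\{e_1\}$. We consider three closures of images of~\eqref{eq:general}.
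\begin{itemize}
\item If all parameters are free, we get the Ising variety $X$ of the sunlet graph. Indeed, the vectors $(1,\theta_{e_1}\theta_{e_n},\theta_{f_1}\theta_{e_n},\theta_{f_1}\theta_{e_1})$ are dense in $\pp^3$.
\item If $\nu\nu'=\mu\lambda$, we get the Ising variety $Y$ of the graph with $f_1$ contracted. This corresponds to $\theta_{f_1}=1$.
\item If $\nu'=0$, we get the variety $Z$ of the CFN network model. Indeed, in Fourier coordinates this model is a weighted sum of~\eqref{eq:ising} for the two trees obtained by deleting $e_1$ or $e_n$; see~\cite{GL,CHM}. No edge set using both edges occurs, and the other three coefficients are arbitrary up to scale.
\end{itemize}

To simplify~\eqref{eq:general}, let $t_i=\theta_{e_2}\cdots\theta_{e_{i-1}}$, $u_i=\theta_{f_i}/t_i$, and $v_i=\theta_{f_i}t_i$ for $2\le i\le n$. If $S\setminus\{1\}=\{i_1<i_2<\cdots\}$, set
\[
\alpha_S=u_{i_1}v_{i_2}u_{i_3}\cdots,\qquad\beta_S=v_{i_1}u_{i_2}v_{i_3}\cdots .
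\]
After absorbing a factor $t_n$ into both $\nu'$ and $\mu$, the parametrization becomes
\begin{equation}\label{eq:psi}
\psi(q_S)=\begin{cases}\nu\alpha_S+\nu'\beta_S&\text{if }1\notin S,\\ \mu\alpha_S+\lambda\beta_S&\text{if }1\in S.\end{cases}
\end{equation}
The only constraint is $u_2=v_2$. It can be dropped, because the substitution
\begin{equation}\label{eq:gauge}
(u,v,\mu,\lambda)\mapsto(cu,\,v/c,\,\mu/c,\,c\lambda)
\end{equation}
preserves~\eqref{eq:psi}. None of these steps changes $\rho=\nu\nu'/\mu\lambda$. We thus have a homomorphism $\psi\colon\cc[q]\to\cc[u,v,\nu,\nu',\mu,\lambda]$ with
\begin{equation}\label{eq:ideals}
I(X)=\ker\psi,\qquad I(Y)=\psi^{-1}\langle\nu\nu'-\mu\lambda\rangle,\qquad I(Z)=\psi^{-1}\langle\nu\nu'\rangle .
\end{equation}
For the last equality, note that the image of $\psi$ is fixed by the involution that exchanges $u\leftrightarrow v$, $\nu\leftrightarrow\nu'$, and $\mu\leftrightarrow\lambda$. So an element of the image that is divisible by $\nu'$ is also divisible by $\nu$.

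For $1<i<j<k<l$ let
\[
Q^+_{ijkl}=q_{ik}q_{jl}-q_{il}q_{jk},\qquad Q^-_{ijkl}=q_{1ijk}q_{1l}-q_{1ijl}q_{1k}.
\]
With $[ij]=u_iv_j-v_iu_j$, a direct calculation gives
\begin{equation}\label{eq:Q}
\psi(Q^+_{ijkl})=-\nu\nu'[ij][kl],\qquad\psi(Q^-_{ijkl})=\mu\lambda[ij][kl].
\end{equation}
Hence, for $n\ge5$, the ratio $\rho$ is a rational function on $X$, and $Q^+_{ijkl}/\rho=-Q^-_{ijkl}$.

For an even set $S_0$, the \emph{translation} $q_S\mapsto q_{S\triangle S_0}$ preserves $X$. To see this, choose $F_0$ with $\partial F_0=S_0$ and substitute $F\triangle F_0$ for $F$ in~\eqref{eq:ising}. Up to a common factor, this inverts the weights on $F_0$. If $1\notin S_0$, then $F_0$ can be chosen to avoid $f_1$, $e_1$, and $e_n$. In that case the translation also preserves $Z$ and $\rho$.

\subsection{An affine chart}

The next lemma is due to Cummings, Gross, Hollering, Martin, and Nometa~\cite{CGHMN}. We include a short proof.

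\begin{lemma}\label{lem:chart}
The ideal of $Z\cap U_\emptyset$ in $\cc[M_{ij}:i<j]$ is generated by the minors
\[
\det M_{\{i,j\},\{k,l\}}\quad(1<i<j<k<l),\qquad
\det M_{\{1,i,m\},\{j,k,l\}}\quad(1<i<j<k<l<m).
\]
The minors of the second kind vanish on $X\cap U_\emptyset$.
\end{lemma}

\begin{proof}
The minors of the first kind vanish on $Z$ by~\eqref{eq:Q}. On $X$, each row of a matrix of the second kind is a combination of $(u_j,u_k,u_l)$ and $(v_j,v_k,v_l)$, so its determinant vanishes.

View $M_{ij}$ as a chord of a regular $n$-gon. The only terms of the minors without crossing chords are $M_{il}M_{jk}$ and $M_{ij}M_{1k}M_{lm}$, respectively. Call a monomial \emph{standard} if it is divisible by none of these. Uncrossing two chords decreases the total length, so each minor rewrites its uncrossed term as a combination of terms of greater length. Hence the standard monomials span the quotient by the minors. It remains to show that they are linearly independent on $Z$.

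The ideal of $Z$ is homogeneous in the number $d_j$ of occurrences of each index $j$, so we fix these numbers. This also fixes the number $p$ of factors that do not involve the index $1$. For $p=0$ there is at most one monomial, so let $p>0$. Among these $p$ factors, let $a_j$ count those with smaller index $j$, and let $b_j$ count those with larger index $j$. A standard monomial is determined by $(a,b)$, since its $p$ chords are not nested and $M_{1j}$ has exponent $d_j-a_j-b_j$. Setting $\nu=\mu=\lambda=1$, $\nu'=0$, $u_j=s_j$, and $v_j=1-s_j$ maps it to $\prod_js_j^{a_j}(1-s_j)^{b_j}$.

Suppose that there is a nontrivial relation among these polynomials. Let $a$ be the lexicographically smallest vector that occurs, and let $c$ be the largest index with $a_c>0$. All the vectors have sum $p$, so every other $a'$ that occurs has $a'_j>a_j$ for some $j<c$. The coefficient of $\prod_{j<c}s_j^{a_j}$ in the relation is therefore a relation among the polynomials $s_c^{a_c}\prod_{j\ge c}(1-s_j)^{b_j}$, for those $b$ that occur with $a$.

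This is a contradiction once we show that $b$ is determined by its entries $b_j$ with $j\ge c$. If $b_j>0$ and $j<k<c$, then $M_{1k}$ cannot divide the standard monomial, so $b_k=d_k-a_k$. Thus the entries $b_{c-1},b_{c-2},\dots$ are filled in this order up to the capacities $d_k-a_k$. They are determined by their sum, which is $p-\sum_{j\ge c}b_j$.
\end{proof}

For $n\le4$ there are no such minors. Then $Z=\Sp$, and its ideal is generated by quadrics. From now on let $n\ge5$.

\subsection{Generators of the sunlet ideal}

The following lemma extends the identity~\eqref{eq:Q} to all invariants of degree at least three. It is the link between $Z$ and $Y$.

\begin{lemma}\label{lem:exchange}
Let $f\in\cc[q]_d$ with $d\ge3$ and $\psi(f)=\nu\nu'g$. Then there is an $f'\in\cc[q]_d$ with $\psi(f')=\mu\lambda g$.
\end{lemma}

\begin{proof}
We may assume that $g\ne0$ and that $f$ is homogeneous of some degree $m$ in the variables $q_S$ with $1\notin S$. Then $m\ge2$. By Theorems~\ref{thm:intersection} and~\ref{thm:persist}(3), it suffices to show that the rational section $f/\rho$ of $\calo_X(d)$ is regular. We check this on each chart.

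\emph{Charts $U_{S_0}$ with $1\notin S_0$.} By translation we may take $S_0=\emptyset$. Since $f\in I(Z)$, Lemma~\ref{lem:chart} expresses $f/q_\emptyset^d$ on $X\cap U_\emptyset$ as a combination of the functions $Q^+_{ijkl}/q_\emptyset^2$ with regular coefficients. By~\eqref{eq:Q}, $f/\rho$ is regular there.

\emph{Charts $U_{S_0}$ with $1\in S_0$.} Translation by $S_0$ identifies $X\cap U_{S_0}$ with $X^\circ=X\cap U_\emptyset$, and it exchanges the variables with $1\in S$ and those with $1\notin S$. Write a point of $X^\circ$ as $(M',w)$, where $w=(M_{12},\dots,M_{1n})$ and $M'$ consists of the other entries. The variety $X^\circ$ is stable under scaling $w$, which amounts to scaling $\mu$ and $\lambda$. The function $f/(\rho\,q_{S_0}^d)$ becomes a rational function $h$ on $X^\circ$ that is homogeneous of degree $m-2\ge0$ in $w$. By the first case, $h$ is regular where $w\ne0$.

We claim that the fibers of the projection $(M',w)\mapsto M'$ on $X^\circ$ are linear subspaces. By Theorem~\ref{thm:intersection} and Lemma~\ref{lem:minors}, $X^\circ$ is open and closed in a locus defined by conditions $\rank M_{J,I}\le k$. If $1\notin I\cap J$, then each minor of $M_{J,I}$ is either free of $w$ or a linear form in $w$. Suppose that $1\in I\cap J$. Scaling $w$ shows that at each point of $X^\circ$ the rank is at most $k$ for every value of the entry $M_{11}$. If one entry of a matrix is free, the maximal rank is one more than the smaller of the ranks obtained by deleting its row or its column. Since $X^\circ$ is irreducible, one of the two deletions has rank at most $k-1$ on all of $X^\circ$. This condition implies the original one and is linear in $w$, so we use it instead. Now $X^\circ$ is open and closed in a locus whose fibers are linear, and hence connected. The claim follows.

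Let $X'=X^\circ\cap\{w=0\}$, which is the image of the projection, and let
\[
\widetilde X=\{(M',[w]):(M',w)\in X^\circ,\ w\ne0\}\subseteq X'\times\pp^{n-2}.
\]
The map $\widetilde X\to X'$ is proper. Its image is dense, so it is surjective, and its fibers are projective spaces. If $m>2$, then properness gives a bound $|h|\le C\|w\|^{m-2}$ locally over $X'$, so $h$ extends continuously by zero. If $m=2$, then $h$ is a regular function on $\widetilde X$ and hence constant on the fibers. It descends to a continuous function on $X'$, whose pullback to $X^\circ$ extends $h$.

In both cases $h$ extends to $X^\circ$ continuously in the Euclidean topology. The closure of its graph in $X^\circ\times\pp^1$ is the graph of this extension, so it maps finitely and bijectively onto $X^\circ$. Since $X$ is seminormal by Theorem~\ref{thm:persist}(2), this map is an isomorphism, and $h$ is regular.
\end{proof}

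\begin{proof}[Proof of Theorem~\ref{thm:phylo}]
We begin with the $n$-sunlet, $n\ge5$. Its ideal contains no linear forms, because the $q_S$ are nonzero on $Z$ and have distinct multidegrees. Let $f\in I(Z)_d$ with $d\ge3$. By~\eqref{eq:ideals} we have $\psi(f)=\nu\nu'g$. With $f'$ as in Lemma~\ref{lem:exchange},
\[
\psi(f-f')=(\nu\nu'-\mu\lambda)\,g ,
\]
so $f-f'\in I(Y)$. Theorem~\ref{thm:ising} gives $f-f'=\sum_kh_kQ_k$ with quadrics $Q_k\in I(Y)$.

Each $\psi(Q_k)$ has degree two in $\nu,\nu',\mu,\lambda$. Hence $\psi(Q_k)=(\nu\nu'-\mu\lambda)g_k$ with $g_k\in\cc[u,v]$, and $g=\sum_k\psi(h_k)g_k$. Let $Q_k^+$ be the part of $Q_k$ that involves only variables $q_S$ with $1\notin S$. Then $\psi(Q_k^+)=\nu\nu'g_k$, so $Q_k^+\in I(Z)$, and
\[
f-\sum_kh_kQ_k^+\in\ker\psi=I(X).
\]
By Theorem~\ref{thm:ising} again, $I(X)\subseteq I(Z)$ is generated in degree at most two. Thus $f$ lies in the ideal generated by $I(Z)_2$.

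Now consider a binary level-1 network. Cutting it at a bridge not incident to a leaf gives two smaller networks, each with one new leaf. The Fourier coordinates of the network are products of those of the two pieces, with the same state at the two new leaves. So its ideal is the toric fiber product of their ideals, with respect to the linearly independent grading by this state \cite[Section~3]{CHM}. Such a product is generated by quadrics together with lifts of generators of the factors, and lifting preserves degrees~\cite{Sul}. A network without such bridges is a sunlet or a tree with at most three leaves, and the ideal of the latter is zero. The theorem follows by induction.
\end{proof}

\subsection{Failure of normality}

The involution used in~\eqref{eq:ideals} also makes the sunlet variety cross itself.

\begin{prop}\label{prop:nonnormal}
For $n\ge6$ the variety $Z$ is singular in codimension one. In particular, it is not normal.
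\end{prop}

\begin{proof}
There are $2n+1$ parameters $u,v,\nu,\mu,\lambda$. Accounting for~\eqref{eq:gauge} and for projective scaling gives $\dim Z\le2n-1$. Let $Z_0\subsetneq Z$ be the closure of the image of $\{\nu=\nu'=0\}$. It is the projection of $X$ to the coordinates with $1\in S$. Translation by $\{1,2\}$ identifies it with the projection to the coordinates with $1\notin S$. The latter is obtained by setting $\theta_{f_1}=0$, and it is the Ising variety of the $(n-1)$-sunlet graph.

The medial pairing of this graph joins $2i-1$ to $2i+4$. For $n-1\ge5$ each arc crosses four others, so there are $2(n-1)$ crossings, one for each edge. The graph is therefore reduced, and $\dim Z_0=2n-2$ by Theorem~\ref{thm:GP}. Hence $Z_0$ is a divisor in $Z$.

Let $p$ be a general point of $Z_0$. Varying $\nu$ gives a line in $Z$ through $p$ with direction $(\alpha_S)_{1\notin S}$. The involution gives a second line with direction $(\beta_S)_{1\notin S}$. These directions are linearly independent, and they are supported on coordinates that vanish on $Z_0$. So the tangent space of $Z$ at $p$ has dimension at least $2n>\dim Z$.
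\end{proof}

\end{document}
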